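\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newcommand{\cv}{\overline{cv_N}}

\title{A short proof of spectral rigidity for primitive elements of $F_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez proved that two very small $F_N$-trees assign the same translation length to
every primitive element exactly when they are special-pull-equivalent. We give a short
proof of this theorem. Its main tool is the Helly property of subtrees, which replaces
the approximation results and the study of candidates in the original argument. The same
tool yields, in a few lines, Horbez's extension of White's formula to the boundary of
outer space.
\end{abstract}

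\section*{Introduction}

Let $N\ge2$. The closure $\cv$ of Culler and Vogtmann's unprojectivized outer space
\cite{CV86} consists of the minimal very small actions of $F_N$ on $\mathbb R$-trees
\cite{CL95,BF94,Hor17}. By Culler and Morgan \cite{CM87}, such a tree $T$ is determined
by the translation lengths $\|g\|_T$ of the elements of $F_N$. Carette, Francaviglia,
Kapovich and Martino \cite{CFKM12} showed that, for free simplicial actions, it is enough
to know the lengths of the \emph{primitive} elements, those that are part of a basis.
They also recorded an example of Tao showing that this fails in $\overline{cv_2}$.

Horbez determined the extent of the failure in every rank \cite{Hor16}, and thereby made
explicit his description of the horoboundary of outer space \cite{Hor16b}. An element is
\emph{simple} if it lies in a proper free factor. A \emph{special pull} of a tree folds a
nonseparating edge $e$ with trivial stabilizer onto translates $ge$, where $g$ lies in no
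free factor of rank $N-2$; see Definition \ref{pull}.

\begin{theo}[Horbez \cite{Hor16}]\label{main}
Let $T,T'\in\cv$. The three conditions below are equivalent.
\begin{enumerate}
\item Every primitive element has the same translation length in $T$ and in $T'$.
\item Every simple element has the same translation length in $T$ and in $T'$.
\item Either $T=T'$, or $T$ and $T'$ are special pulls of a common tree $\widehat T\in\cv$.
\end{enumerate}
\end{theo}

The hard implication is $(2)\Rightarrow(3)$. The proof in \cite{Hor16}, the only one we
know of, uses the Rips machine and strong limits of geometric trees to build two kinds of
approximations, and ultralimits to build Lipschitz maps. It then extends White's theorem
on the Lipschitz metric \cite{FM11} to $\cv$, and analyses optimal maps and candidate
loops case by case. None of these steps is needed here.

We compare $T$ and $T'$ through the distances $\delta_T(g,h)$ between the axes or fixed
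sets of two elements. Call $(A,B)$ an \emph{adjacent pair} if either $F_N=A*B$ with
$A,B\ne1$ (the \emph{separating} case), or $F_N=A*\langle t\rangle$ and $B=tAt^{-1}$ (the
\emph{nonseparating} case). Assume (2). We first show that $T=T'$ as soon as
$\delta_T=\delta_{T'}$ on $A\times B$ for all adjacent pairs. For this we fold a Cayley
tree towards $T$ for as long as its lengths dominate those of $T'$, and Helly's property
shows that the folding cannot stop before reaching $T$. We then study a single adjacent
pair on which $\delta_T$ and $\delta_{T'}$ differ, and read off $\widehat T$ from it.

No statement of \cite{Hor16} is used. Beyond elementary facts on trees, we quote Culler
and Morgan's theorem, Whitehead's cut vertex lemma, Levitt's decomposition, bounded
backtracking, and a lemma of Levitt and Lustig. The last two appear only in one paragraph
of the proof of Lemma \ref{nofold}.

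Several ideas come from earlier work. Section \ref{s-equiv} follows the corresponding
section of \cite{Hor16}, with one change of basis in place of an induction. Lemma
\ref{nofold} is a variant of the lemmas on morphisms in \cite{Hor16}, where bounded
cancellation plays the same role. Folding goes back to Stallings \cite{Sta83}, and our
treatment of fixed sets in a limit is modelled on \cite[Section 2]{Hor17}. Building
Lipschitz maps by intersecting convex sets is the classical method of Kirszbraun; see
\cite{GK17} for an equivariant version in hyperbolic space. That method also gives the
second main result of \cite{Hor16}, which our proof of Theorem \ref{main} does not use.

\begin{theo}[Horbez \cite{Hor16}]\label{white}
Let $T,T'\in\cv$. The infimum of the Lipschitz constants of equivariant maps from $T$ to
the metric completion of $T'$ equals $\sup_{g}\|g\|_{T'}/\|g\|_T$, where $0/0=0$ and both
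sides may be infinite.
\end{theo}

Section \ref{s-trees} collects background. Section \ref{s-equiv} proves
$(1)\Leftrightarrow(2)$ and $(3)\Rightarrow(2)$. The two steps described above occupy
Sections \ref{s-red} and \ref{s-pair}, and Section \ref{s-end} concludes. Theorem
\ref{white} is proved in Section \ref{s-white}.

\section{Very small trees}\label{s-trees}

Trees are $\mathbb R$-trees with an isometric action, and $T=T'$ means that $T$ and $T'$
are equivariantly isometric. An \emph{arc} is a nondegenerate segment, and $|I|$ is the
length of a segment $I$. A tree is \emph{very small} if arc stabilizers are trivial or
cyclic, and the fixed set of each $g\ne1$ contains no tripod and equals that of $g^k$ for
all $k\neq0$. In particular, nontrivial elements that fix a common arc are powers of a
single element and have the same fixed set. We take $\cv$ to be the set of minimal very
small $F_N$-trees that are not points.

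\subsection{Characteristic sets}

Let $C_g$ be the axis or the fixed set of $g$, and put $\delta(g,h)=d(C_g,C_h)$. The
following formulas are standard \cite[Section 1]{CM87}:
\begin{align}
d(x,gx)&=\|g\|+2d(x,C_g),\label{disp}\\
2\delta(g,h)&=\max\{0,\ \|gh\|-\|g\|-\|h\|\}.\label{delta}
\end{align}
In a very small tree we have $C_{g^k}=C_g$ for $k\ne0$, and $[x,gx]\cap[x,g^{-1}x]$ is
the segment from $x$ to $C_g$. \emph{Helly's property} says that finitely many pairwise
intersecting subtrees have a common point.

\begin{lemma}\label{ends}
In a very small $F_N$-tree, stabilizers of ends are trivial or cyclic. If $g$ and $h$ do
not commute, then $C_g\cap C_h$ is bounded.
\end{lemma}

\begin{proof}
Let $H$ fix an end. Each element of $[H,H]$ fixes a ray towards this end, so $[H,H]$ is
abelian, and the free group $H$ has rank at most $1$. Since $C_g$ contains no tripod, an
unbounded intersection $C_g\cap C_h$ would contain a ray, whose end would be fixed by $g$
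and $h$.
\end{proof}

Let $T\in\cv$ and let $G\le F_N$ be finitely generated of rank at least $2$. Then $T$ has
a unique minimal $G$-invariant subtree $T_G$. It is either the unique fixed point of $G$
or the union of the axes of its hyperbolic elements, and it meets $C_g$ for all $g\in G$.
As $G$ fixes no end, Culler and Morgan's theorem \cite[Theorem 3.7]{CM87} applies:
\emph{if $T,T'\in\cv$ have the same length function on $G$, then $T_G$ and $T'_G$ are
$G$-equivariantly isometric.}

\subsection{Free arcs}\label{s-free}

An arc in a $G$-tree $S$ is \emph{free} if its interior contains no branch point and is
disjoint from its translates by nontrivial elements of $G$. Suppose that $S$ is minimal,
and let $m$ be an interior point of a free arc. The closures of the components of
$S\smallsetminus Gm$ are called \emph{pieces}. They are the vertices of a minimal
simplicial $G$-tree whose edges are the points of $Gm$. This is a one-edge free splitting
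of $G$, so every element that is elliptic in $S$ lies in a proper free factor of $G$.

When $G=F_N$, the stabilizers of the two pieces containing $m$ form an adjacent pair
$(A,B)$. The set of all $g$ such that $m$ and $gm$ lie in a common piece is
\begin{equation}\label{sigma}
\Sigma=A\cup B\ \text{ (separating case)},\qquad
\Sigma=A\cup B\cup tA\cup At^{-1}\ \text{ (nonseparating case)}.
\end{equation}

\subsection{Morphisms}\label{s-mor}

A \emph{morphism} is an equivariant map $f:S\to T$ such that every segment of $S$ is a
finite union of segments on which $f$ is isometric. If $f$ is not an isometric embedding,
then it \emph{folds} two arcs: they meet only at a common endpoint, and $f$ maps them
isometrically onto the same arc.

We call $f$ \emph{clean} if it is injective on the fixed set of every $g\ne1$. Here is our
source of examples. Suppose that $S$ is obtained by equivariantly gluing trees $S_u$,
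indexed by the vertices of a free splitting, at one point for each edge. \emph{If $f$ is
injective on each $S_u$, then $f$ is clean.} Indeed, an element $g\ne1$ that fixes an arc
of $S_u$ fixes $u$, and $g$ fixes at most one vertex of the splitting. So the fixed set of
$g$ lies in a single $S_u$.

\begin{theo}[{Levitt \cite[Theorem 5]{Lev94}; for the last assertion see
\cite[Lemma 4.2]{LL03}}]\label{levitt}
Every $S\in\cv$ splits as a graph of actions over a finite graph of groups, in which edges
have positive length and each vertex group $G_v$ acts with dense orbits on its vertex tree
$S_v$ (possibly a point). Arcs in vertex trees have trivial stabilizers.
\end{theo}

Thus the vertex trees are disjoint, and each segment of $S$ is a finite union of segments
lying in vertex trees or in edges. Edges with trivial stabilizer are free arcs. The groups
$G_v$ are finitely generated because edge groups are.

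\begin{theo}\label{bbt}
Let $G$ be a finitely generated free group, and $y$ a point in a nontrivial minimal very
small $G$-tree. For a basis $\mathcal B$ of $G$, put
$v(\mathcal B,y)=\sum_{b\in\mathcal B}d(y,by)$.
\begin{enumerate}
\item \textup{(Bounded backtracking \cite{GJLL98}.)} If $u$ is a prefix of a reduced word
$w$ in $\mathcal B$, then $d(uy,[y,wy])\le v(\mathcal B,y)$.
\item \textup{(Levitt--Lustig \cite[Section 2]{LL03}.)} If orbits are dense, then
$\inf_{\mathcal B}v(\mathcal B,y)=0$.
\end{enumerate}
\end{theo}

Both statements are recalled in this form in \cite[Section 3]{CHL08}.

\begin{lemma}\label{nofold}
Let $f:S\to T$ be a clean morphism, with $S$ minimal and $T\in\cv$. Then $S\in\cv$. If $S$
has no free arc, then $f$ is an isometry.
\end{lemma}

\begin{proof}
An element fixing an arc or a tripod in $S$ fixes one in $T$. If $g^k\ne1$ fixes $y$, then
it fixes $gy$, and $f(gy)=gf(y)=f(y)$, so $gy=y$. Hence $S\in\cv$.

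Now assume that $S$ has no free arc, so that all its edges have nontrivial stabilizers.
The map $f$ is onto because $T$ is minimal. Suppose that it folds $I=[z,z_1]$ and
$J=[z,z_2]$. After shortening them, each of these arcs lies in an edge or in a vertex
tree.

If both lie in edges, their stabilizers both fix $f(I)$, so they intersect nontrivially.
Some $g\ne1$ then fixes $I\cup J$, although $f$ is clean.

Suppose that $I$ lies in an edge and $J$ in a vertex tree $S_v$. The group $G_v$ has dense
orbits in $f(S_v)$, so $f(J)$ contains no arc of an edge of $T$. Thus $f(J)$ lies in a
vertex tree and has trivial stabilizer. But $f(J)=f(I)$ is fixed by the stabilizer of $I$.

Finally, suppose that $I$ and $J$ lie in $S_v$. Put $G=G_v$ and $r=|I|$. Having dense
orbits in $f(S_v)$, the group $G$ is not cyclic and fixes no point of $T$. Since
$f(S_G)\supseteq T_G$, there is $y\in S_G$ with $f(y)\in T_G$. By density we may assume
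that $d(y,z_1)<r/2$ and $d(wy,z_2)<r/2$ for some $w\in G$. Then $z\in[y,wy]$, whereas
$f(z)$ is at distance more than $r/2$ from $[f(y),wf(y)]$. Choose a basis $\mathcal B$ of
$G$ with $v(\mathcal B,y)<r/4$. Some prefix $u$ of $w$ satisfies $d(uy,z)<r/4$, and
$uf(y)$ is within $r/4$ of $[f(y),wf(y)]$ by bounded backtracking in $T_G$. This is a
contradiction.
\end{proof}

\section{Three equivalence relations on $\cv$}\label{s-equiv}

\subsection{From primitive to simple elements}

Trees satisfying condition (2) of Theorem \ref{main} are called \emph{simple-equivalent}.

\begin{prop}\label{prim}
Conditions (1) and (2) of Theorem \ref{main} are equivalent.
\end{prop}

\begin{proof}
Primitive elements are simple. Conversely, let $F_N=A*\langle t\rangle$ and $w\in A$. The
elements $g_k=tw^k$ are primitive, so it suffices to check that $\|g_k\|/k\to\|w\|$ in
every tree of $\cv$. For $y\in C_w$ we have $\|g_k\|\le d(y,g_ky)=k\|w\|+O(1)$. If $w$ is
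hyperbolic, then $C_w\cap tC_w$ is bounded by Lemma \ref{ends}, so
$d(g_k^{-1}y,g_ky)=2k\|w\|+O(1)$. By \eqref{disp},
\[
\|g_k\|\ge d(g_k^{-1}y,g_ky)-d(y,g_ky)=k\|w\|+O(1).\qedhere
\]
\end{proof}

\subsection{Special pulls}

\begin{de}[Horbez]\label{pull}
Let $\widehat T\in\cv$, and let $e=[v_1,v_2]$ be an edge with trivial stabilizer in its
decomposition from Theorem \ref{levitt}. For $i=1,2$, choose a segment $J_i\subseteq e$
containing $v_i$, so that $J_1\cap J_2$ has at most one point. If $J_i$ is nondegenerate,
choose $g_i$ fixing $v_i$ and not a proper power. A tree $T\in\cv$ obtained by
equivariantly identifying each such $J_i$ with $g_iJ_i$ is a \emph{pull} of $\widehat T$.
The pull is \emph{special} if $e$ is nonseparating in the quotient graph and no $g_i$ lies
in a free factor of rank $N-2$. Trees satisfying condition (3) of Theorem \ref{main} are
\emph{special-pull-equivalent}.
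\end{de}

It makes no difference to let $e$ be any free arc. Indeed, a free arc lies in an edge with
trivial stabilizer, and an endpoint fixed by some $g_i\ne1$ is a branch point, hence an
endpoint of that edge.

For a special pull, the splitting dual to $e$ is $F_N=A*\langle t\rangle$, with $g_1\in A$
and $g_2\in tAt^{-1}$. We say that $g\in A$ \emph{fills} $A$ if it lies in no proper free
factor of $A$. Free factors intersect in free factors, so this holds exactly when $g$ lies
in no free factor of $F_N$ of rank $N-2$. An element fills $A$ if and only if its
nontrivial powers do.

\subsection{Special pulls preserve the lengths of simple elements}

Given a basis, the \emph{Whitehead graph} of $w\neq1$ has the basis elements and their
inverses as vertices. It has an edge from $x^{-1}$ to $y$ for each subword $xy$ of the
cyclically reduced cyclic word representing $w$. A graph is \emph{$2$-connected} if it is
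connected and has no cut vertex.

\begin{theo}[Whitehead \cite{Whi36}, Stallings \cite{Sta99}]\label{wh}
A nontrivial element of a free group of finite rank at least $2$ is nonsimple if and only
if its Whitehead graph in some basis is $2$-connected.
\end{theo}

\begin{prop}\label{easy}
A special pull $T$ of $\widehat T$ is simple-equivalent to $\widehat T$.
\end{prop}

\begin{proof}
Suppose that $\|w\|_T\ne\|w\|_{\widehat T}$. Then $w$ is hyperbolic in $\widehat T$ and the
quotient map folds its axis, which must contain a translate of some $e\cup g_i^ke$ with
$k\ne0$. By symmetry take $i=1$. The cyclic normal form of $w$ in $A*\langle t\rangle$
then contains $t^{-1}gt$, where $g=g_1^{\pm k}$ fills $A$. The sign of the exponent of $t$
has to change back, so it also contains $tht^{-1}$ for some $h\in A\smallsetminus\{1\}$.

Choose a basis of $A$ in which $g$ is cyclically reduced and, if $N\ge3$, has a
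$2$-connected Whitehead graph $\Gamma$. Replacing $t$ by $tc$ with $c\in A$ conjugates the
syllable $h$ and leaves the syllable $g$ unchanged, so we may assume that $h$ is
cyclically reduced too.

For $N\ge3$, the Whitehead graph of $w$ now contains $\Gamma$ with one edge subdivided by
the vertex $t$, and the remaining vertex $t^{-1}$ is joined to two distinct vertices of
$\Gamma$. For $N=2$ and $A=\langle a\rangle$, it contains the cycle $a,t,a^{-1},t^{-1}$.
In both cases it is $2$-connected, so $w$ is not simple.
\end{proof}

\section{Reduction to adjacent pairs}\label{s-red}

In this section and the next, $T,T'\in\cv$ are simple-equivalent, and we write $C'_g$ and
$\delta'$ for the objects attached to $T'$. By \eqref{delta},
\begin{equation}\label{known}
\delta(g,h)=\delta'(g,h)\quad\text{whenever $g$, $h$ and one of $gh$, $g^{-1}h$ are simple.}
\end{equation}

\begin{lemma}\label{helly}
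Let $g_1,\dots,g_n$ be simple elements with $\delta(g_i,g_j)=\delta'(g_i,g_j)$ for all
$i,j$. Then $\|g_1\cdots g_n\|_{T'}\le\sum_i d(m,g_im)$ for every $m\in T$.
\end{lemma}

\begin{proof}
Let $D_i\subseteq T'$ be the closed neighbourhood of $C'_{g_i}$ of radius $d(m,C_{g_i})$.
These subtrees intersect pairwise, so they have a common point $m'$. By \eqref{disp} we
have $d(m',g_im')\le d(m,g_im)$ for all $i$, and the triangle inequality concludes.
\end{proof}

\begin{prop}\label{reduction}
If $\delta=\delta'$ on $A\times B$ for every adjacent pair $(A,B)$, then $T=T'$.
\end{prop}

\begin{proof}
Say that a tree $S$ \emph{dominates} $T'$ if $\|w\|_S\ge\|w\|_{T'}$ for all $w\in F_N$.
For this it is enough that some $m\in S$ satisfy $d(m,wm)\ge\|w\|_{T'}$ for all $w$, as
one sees by taking powers. By symmetry and Culler and Morgan's theorem, it suffices to
prove that $T$ dominates $T'$.

Some primitive element $a_1$ is hyperbolic in $T$; otherwise \eqref{delta} and Helly's
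property would give a point fixed by a basis. Let $R$ be the Cayley tree of a basis
containing $a_1$, and let $x\in C_{a_1}$. Define $f_0:R\to T$ by sending each vertex $g$
to $gx$ and extending linearly. Let $\rho_0$ be the path pseudometric on $R$ that gives
each edge the length of its image.

Consider invariant pseudometrics $\rho$ on $R$ with $f_0^*d_T\le\rho\le\rho_0$ whose
associated metric space $S_\rho$ is a tree. Each edge of $R$ maps to a segment of $S_\rho$
that embeds isometrically in $T$, so $f_0$ induces a morphism $f_\rho:S_\rho\to T$. The
tree $S_\rho$ is minimal, because it is the convex hull of the orbit of the base vertex,
and this vertex lies on the axis of $a_1$. Call $\rho$ \emph{admissible} if $f_\rho$ is
clean and $S_\rho$ dominates $T'$. Then $\rho_0$ is admissible: $S_{\rho_0}$ has trivial
arc stabilizers, and Lemma \ref{helly} applies to the letters of any reduced word.

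\medskip\noindent\emph{Step 1: there is a minimal admissible pseudometric.}
By Zorn's lemma, it suffices to show that the infimum $\rho$ of a chain $(\rho_i)$ of
admissible pseudometrics is admissible. Limits below are taken as $\rho_i$ decreases. The
space $S_\rho$ is connected and $0$-hyperbolic, hence a tree \cite{Chi01}. It dominates
$T'$ because $\|w\|_{S_\rho}=\inf_i\|w\|_{S_{\rho_i}}$.

Let $y,z\in R$ represent points of $S_\rho$ fixed by $g\ne1$. Then $\rho_i(y,gy)$ and
$\rho_i(z,gz)$ tend to $0$. By \eqref{disp}, so do $\|g\|_{S_{\rho_i}}$ and the distances
from $y$ and $z$ to the characteristic set of $g$ in $S_{\rho_i}$. If $g$ is eventually
elliptic, then $f_{\rho_i}$ is isometric on this set, so $\rho(y,z)=d(f_0(y),f_0(z))$.
Otherwise there are integers $k_i$ with $\rho_i(g^{k_i}y,z)\to0$, and since
$\rho(y,z)=\rho(g^{k_i}y,z)$ we get $\rho(y,z)=0$. Thus $f_\rho$ is clean.

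\medskip\noindent\emph{Step 2: if $\rho$ is minimal, then $f=f_\rho$ is an isometry.}
By Lemma \ref{nofold} we may assume that $S=S_\rho$ has a free arc. Let $m$ be an interior
point of it. Form a tree $S^m$ by replacing each piece of $S$ with a copy of its image in
$T$, and gluing these copies at the images of the points of $F_Nm$. The map $f$ factors
through $S^m$, so $S^m=S_{\rho^m}$ for some $\rho^m\le\rho$. The morphism $S^m\to T$ is
clean by Section \ref{s-mor}.

We check that $S^m$ dominates $T'$. The set $\Sigma$ in \eqref{sigma} consists of simple
elements, and $\delta=\delta'$ on $\Sigma\times\Sigma$. Indeed, on $A\times B$ this is our
hypothesis. The other pairs are covered by \eqref{known}, since $C_g=C_{g^{-1}}$ and, in
the nonseparating case,
\[
(tA)A=tA,\qquad B(tA)=tA,\qquad (tA)^{-1}(tA)=A.
\]
Given $w\in F_N$, cutting $[m,wm]$ at the points of $F_Nm$ writes $w=g_1\cdots g_n$ with
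$g_i\in\Sigma$. The distance between the images of $m$ and $wm$ in $S^m$ is
$\sum_id(f(m),g_if(m))$, which is at least $\|w\|_{T'}$ by Lemma \ref{helly}.

So $\rho^m$ is admissible, and $\rho^m=\rho$. This means that $f$ is injective on each
piece, and can only fold at points of $F_Nm$. The same holds for any other interior point
of the free arc, and that point is in a different orbit. Hence $f$ folds nowhere. It
follows that $T=S$ dominates $T'$.
\end{proof}

\section{Comparing two trees along an adjacent pair}\label{s-pair}

\subsection{Locating a subtree}

For a proper free factor $G$ of rank at least $2$, Culler and Morgan's theorem gives an
equivariant isometry $x\mapsto x'$ from $T_G$ to $T'_G$. By \eqref{disp}, we have
$d(x,C_h)=d(x',C'_h)$ for all $h\in G$.

\begin{lemma}\label{locate}
Let $s\in G\smallsetminus\{1\}$, and let $Z\subseteq T$ and $Z'\subseteq T'$ be nonempty
closed subtrees with $d(Z,C_h)=d(Z',C'_h)$ for every $G$-conjugate $h$ of $s$. Then
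$d(Z,x)=d(Z',x')$ for all $x\in T_G$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove $d(Z,x)\le d(Z',x')$, and we may assume $x\notin Z$. Let
$U$ be the component of $T\smallsetminus\{x\}$ containing $Z$. We claim that
$C_h\cap U=\emptyset$ for some conjugate $h$ of $s$. If $T_G=\{x\}$, one of any two
noncommuting conjugates works, as they fix no common arc. Otherwise $x$ is on the axis of
some $u\in G$ whose attracting end is not in $U$. Take a conjugate $s_0$ of $s$ that does
not commute with $u$. By Lemma \ref{ends}, $C_{s_0}$ has bounded projection to $C_u$, so
$h=u^ns_0u^{-n}$ works for large $n$. For such an $h$,
\[
d(Z,x)=d(Z,C_h)-d(x,C_h)=d(Z',C'_h)-d(x',C'_h)\le d(Z',x').\qedhere
\]
\end{proof}

We also note that if $y\in C_a$ and $z\in C_b$, then inspection of $[y,z]$ gives
\begin{equation}\label{three}
\delta(a,b)=\max\{0,\ d(z,C_a)+d(y,C_b)-d(y,z)\}.
\end{equation}

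\subsection{The separating case}

\begin{prop}\label{separating}
If $F_N=A*B$ with $A,B\neq1$, then $\delta=\delta'$ on $A\times B$.
\end{prop}

\begin{proof}
Let $a\in A$. If $s$ is primitive in $B$, then $as$ is primitive, so
$\delta(a,s)=\delta'(a,s)$. This settles the case where $B$ is cyclic, and by symmetry the
case where $A$ is. Otherwise, Lemma \ref{locate} gives $d(C_a,z)=d(C'_a,z')$ for all
$z\in T_B$. Likewise $d(y,C_b)=d(y',C'_b)$ for all $y\in T_A$ and $b\in B$. Applying Lemma
\ref{locate} again, with $G=A$ and $Z=\{z\}$, gives $d(y,z)=d(y',z')$. Now use
\eqref{three} with $y\in C_a\cap T_A$ and $z\in C_b\cap T_B$.
\end{proof}

\subsection{The nonseparating case}

\begin{de}
Let $F_N=A*\langle t\rangle$. Given $p,q\in T$, let $Y$ be the convex hull of $Ap\cup Aq$,
and put $e_1=[p,tq]$ and $e_2=[q,t^{-1}p]$. The pair $(p,q)$ is a \emph{frame} if
\begin{itemize}
\item[(a)] $e_1$ and $e_2$ are arcs that meet $Y$ only at $p$ and at $q$ respectively;
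\item[(b)] $e_1\cap ce_2$ contains no arc, for all $c\in A$;
\item[(c)] the $A$-tree $Y$ has no free arc;
\item[(d)] every $g\in A\smallsetminus\{1\}$ fixing an initial arc of $e_1$ or $e_2$ fills $A$.
\end{itemize}
Pairs $(p,q)$ in $T$ and $(p',q')$ in $T'$ \emph{match} if $|e_1|=|e'_1|$ and some
$A$-equivariant isometry $Y\to Y'$ sends $p$ to $p'$ and $q$ to $q'$.
\end{de}

\begin{prop}\label{frames}
Let $F_N=A*\langle t\rangle$, and suppose that $\delta(a,b)\ne\delta'(a,b)$ for some
$a\in A$ and $b\in B=tAt^{-1}$. Then, for a suitable choice of $t$, the trees $T$ and $T'$
contain matching frames.
\end{prop}

\begin{proof}[Proof for $N=2$]
We may assume that $A=\langle a\rangle$ and $b=tat^{-1}$. If $a$ is hyperbolic, choose
$y,z\in C_a$ with $d(y,tz)=\delta(a,b)$. Then $\|ta^k\|\le\delta(a,b)+d(z,a^ky)$, with
equality if $\delta(a,b)>0$ and $a^ky\ne z$. So for large $k$,
\[
2\delta(a,b)=\max\{0,\ \|ta^k\|+\|ta^{-k}\|-2k\|a\|\}.
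\]
If $\delta(a,ta^k)>0$ for some $k$, then $\delta(a,b)=\|ta^k\|+2\delta(a,ta^k)$. In both
situations $\delta(a,b)$ is determined by the lengths of simple elements, contrary to our
hypothesis. Hence, in both trees, $a$ is elliptic and $C_a$ meets every $C_{ta^k}$.

Take $p\in C_a\cap C_t$. For $x\in C_a\cap C_{ta^k}$ we have
\[
\|t\|\le d(x,tx)=\|ta^k\|\le d(p,ta^kp)=\|t\|.
\]
So $p$ lies on every $C_{ta^k}$, which gives (b) for the pair $(p,p)$. Moreover $\|t\|>0$,
because $F_2$ fixes no point. Thus $(p,p)$ is a frame with $Y=\{p\}$ and $|e_1|=\|t\|$.
The same construction in $T'$ gives a matching frame.
\end{proof}

\begin{proof}[Proof for $N\ge3$]
\emph{Step 1: distances that agree.} We claim that for all $y,z\in T_A$,
\begin{align}
d(y,C_g)&=d(y',C'_g)&&\text{if }g\in tA,\label{A}\\
d(y,tz)&=d(y',tz'),\label{B}\\
d(C_g,t^{\pm1}z)&=d(C'_g,t^{\pm1}z')&&\text{if $g\in A$ does not fill $A$}.\label{C}
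\end{align}
Equation \eqref{A} follows from \eqref{known} and Lemma \ref{locate}. By \eqref{disp}, it
gives \eqref{B} for $z\in Ay$. Any other $z\in T_A$ lies between two points $z_1,z_2$ of
$Ay$, and then $d(y,tz)=\max_i\,(d(y,tz_i)-d(z_i,z))$, so \eqref{B} holds in general.

For \eqref{C}, write $A=A_0*\langle s\rangle$ with $g\in A_0$. For $u\in A$, put
$h=(tu)s(tu)^{-1}$. Then $F_N=A_0*\langle h\rangle*\langle tu\rangle$, so $gh$ is primitive
and $\delta(g,h)=\delta'(g,h)$. These $h$ are all the $B$-conjugates of $tst^{-1}$, so
Lemma \ref{locate} applies with $G=B$ and $Z=C_g$. The same argument works for $t^{-1}$.

\medskip\noindent\emph{Step 2: where the trees differ.}
We are free to exchange $T$ with $T'$, and to replace $(t,a,b)$ by
$(t^{-1},t^{-1}bt,t^{-1}at)$. So by \eqref{three} and \eqref{B} we may assume that
$d(C_a,tz)<d(C'_a,tz')$ for some $z\in T_A$. By \eqref{C}, the element $a$ fills $A$. We
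may take it not to be a proper power.

Let $y\in C_a\cap T_A$. By \eqref{B}, there is an isometry $[y,tz]\to[y',tz']$ that agrees
with $x\mapsto x'$ on the points of $T_A$. The set $C_a$ covers a longer initial part of
the first segment than $C'_a$ does of the second. So there is an arc
$I\subseteq C_a\cap[y,tz]$ whose image misses $C'_a$. This arc misses $T_A$, because
$x\mapsto x'$ sends $C_a\cap T_A$ into $C'_a$. In particular $a$ is elliptic. Since $a$
fills $A$, Section \ref{s-free} shows that \emph{$T_A$ has no free arc}.

It follows that $I\cap tT_A$ contains no arc. Otherwise, by Theorem \ref{levitt}, it would
contain an arc lying in an edge of $T$. The stabilizer $\langle a\rangle$ of that edge
meets $B$ trivially, so this arc would be free in the $B$-tree $tT_A$.

Therefore the closures of $T_A$ and $tT_A$ are disjoint, and $I$ lies in the bridge
$e_1=[p,tq]$ between them. Here $p$ and $q$ are in the closure of $T_A$. Define $p',q'$ in
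the same way in $T'$. By \eqref{B}, the pairs $(p,q)$ and $(p',q')$ match, and
\eqref{A}--\eqref{C} extend to these points by continuity. Both pairs satisfy (a) and (c).
The element $a$ fixes $p$ and $p'$, and
\[
\lambda:=|C_a\cap e_1|\ >\ \lambda':=|C'_a\cap e'_1|.
\]
Condition (d) holds along $e_1$ and $e'_1$. Indeed, by \eqref{C}, an element violating it
in either tree would fix an initial arc of $e_1$, and so would be a nontrivial power of
$a$.

\medskip\noindent\emph{Step 3: adjusting $p$ and $q$.}
For $c\in A$, let $r_c$ be the length of $e_1\cap ce_2$ (zero if it is empty), and put
$g=tc^{-1}$. We have $[p,gp]=e_1\cup t[q,c^{-1}p]$ and $[p,g^{-1}p]=[p,cq]\cup ce_2$, so
$r_c=d(p,C_g)$. By \eqref{A}, the numbers $r_c$ are the same in both trees.

\smallskip\noindent\emph{Case 1: all $r_c$ vanish.} Then (b) holds, and we are done unless
some $g\in A\smallsetminus\{1\}$ that does not fill $A$ fixes an initial arc of $e_2$ or
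$e'_2$. In that event, the arcs $J=C_g\cap e_2$ and $J'=C'_g\cap e'_2$ have equal lengths
by \eqref{C}. Also $|J|\le|e_2|-\lambda$, because $a$ and $tgt^{-1}$ fix no common arc.

Move $q$ and $q'$ to the far ends of $J$ and $J'$. This attaches one orbit of arcs to each
of $Y$ and $Y'$, with the same length and the same nontrivial stabilizer. So the new pairs
match and satisfy (a), (b) and (c). An element of $A$ fixing an initial arc of the new
$e_2$ also fixes $J$, so it is trivial by maximality of $J$. The same is true in $T'$, and
(d) holds.

\smallskip\noindent\emph{Case 2: some $r_c$ is positive.} Replacing $t$ by $tc^{-1}$, we
may assume that $r:=r_1>0$. Then $p=q$ and $e_1\cap e_2=[p,o]$, where $o$ is the
projection of $p$ to $C_t$.

Whenever $r_c>0$, we have
\[
\max\{0,r_c-\lambda\}=\delta(a,tc^{-1})=\delta'(a,tc^{-1})=\max\{0,r_c-\lambda'\},
\]
which forces $r_c\le\lambda'$. Such a $c$ also fixes an initial arc of $e_1$, so it is a
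power of $a$ and fixes $e_1\cap ce_2$ pointwise. Hence $r_c\le r$ for all $c\in A$. Next,
$t$ is hyperbolic. Otherwise $e_1=[p,o]\cup t[o,p]$, and since $\lambda>r$ the elements
$a$ and $tat^{-1}$ would fix a common arc.

Move both $p$ and $q$ to $o$, and do the same in $T'$. As $r\le\lambda'$, this attaches to
each of $Y$ and $Y'$ one orbit of arcs of length $r$ with stabilizer $\langle a\rangle$.
The new arcs $e_1=[o,to]$ and $e_2=[o,t^{-1}o]$ have length $\|t\|$. So the new pairs
match and satisfy (a) and (c). They satisfy (b) because $r_c\le r$ for all $c$. They
satisfy (d) because an element of $A$ fixing $o$ is a power of $a$, and likewise in $T'$.
\end{proof}

\section{Conclusion of the proof}\label{s-end}

A frame in $T$ defines a graph of actions for the splitting $F_N=A*\langle t\rangle$. It
has one vertex, carrying the $A$-tree $Y$, and one loop of length $|e_1|$ with trivial
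edge group, attached at $p$ and $q$. Let $\widehat T$ be the associated tree. Matching
frames define the same $\widehat T$.

\begin{prop}\label{ispull}
If $T\in\cv$ contains a frame, then $\widehat T\in\cv$ and $T$ is a special pull of
$\widehat T$.
\end{prop}

\begin{proof}
There is a natural morphism $\widehat T\to T$, and we use it to identify $Y$, $e_1$ and
$e_2$ with their copies in $\widehat T$. If some nontrivial element of $A$ fixes an
initial arc of $e_i$ in $T$, let $g_i$ generate the group of all elements of $A$ that do
so, and put $J_i=e_i\cap C_{g_i}$. This $g_i$ is not a proper power, and it fills $A$ by
(d). Otherwise let $J_i$ be the initial point of $e_i$. The segments $J_1$ and $tJ_2$ of
$e_1$ share at most one point, since $g_1$ and $tg_2t^{-1}$ do not commute.

Let $P$ be the quotient of $\widehat T$ obtained by equivariantly identifying each
nondegenerate $J_i$ with $g_iJ_i$. Our morphism factors through a morphism $f:P\to T$. By
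(a) and (b), the points $p$ and $q$ lie on the axis of $t$ in $T$, hence also in
$\widehat T$ and in $P$. Both trees are convex hulls of $F_Np\cup F_Nq$, so they are
minimal.

Let $m\in e_1$ be midway between $J_1$ and $tJ_2$. The tree $P$ is obtained by gluing the
translates of
\[
Y^+=Y\cup A[p,m]\cup A[q,t^{-1}m]\subseteq P
\]
at the points of $F_Nm$, following the splitting $A*\langle t\rangle$. We claim that $f$
is injective on $Y^+$. By (a), the $A$-translates of $e_1$ and $e_2$ in $T$ meet $Y$ only
at their initial points, so two of them can overlap only along a common initial arc. By
(b), they are then translates of the same $e_i$. An arc $e_i\cap ce_i$ with $c\ne1$ is
fixed by $c$, so it equals $J_i$ and $c\in\langle g_i\rangle$. These identifications were
already made in $P$, which proves the claim.

By Section \ref{s-mor}, both $f$ and $\widehat T\to T$ are clean, so $\widehat T\in\cv$ by
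Lemma \ref{nofold}. Moreover, $f$ can only fold at points of $F_Nm$. If $J_1$ and $tJ_2$
are disjoint, then the only two directions of $P$ at $m$ lie along $e_1$, and they are not
folded. Otherwise $e_1=J_1\cup tJ_2$, so $P$ has no free arc by (c), and Lemma
\ref{nofold} applies. In both cases $f$ is an isometry. Thus $T=P$ is a special pull of
$\widehat T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{prim} and \ref{easy} give $(1)\Leftrightarrow(2)$ and
$(3)\Rightarrow(2)$. Let $T\ne T'$ be simple-equivalent. By Proposition \ref{reduction},
the functions $\delta$ and $\delta'$ differ on some adjacent pair, which is nonseparating
by Proposition \ref{separating}. Proposition \ref{frames} provides matching frames in $T$
and $T'$, and Proposition \ref{ispull} shows that both trees are special pulls of the same
$\widehat T$.
\end{proof}

\section{White's formula in the boundary}\label{s-white}

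\begin{proof}[Proof of Theorem \ref{white}]
An $L$-Lipschitz equivariant map multiplies translation lengths by at most $L$. For the
converse we rescale, assume that $\|g\|_{T'}\le\|g\|_T$ for all $g$, and build a
$1$-Lipschitz equivariant map to the completion $\overline{T'}$. By Zorn's lemma, it is
enough to extend such a map $\phi$ from an invariant subset $X\subseteq T$, possibly
empty, to one more orbit $F_Ny$.

For $x\in X$, let $B_x\subseteq\overline{T'}$ be the closed ball of radius $d(x,y)$ about
$\phi(x)$. For $g\in F_N$, let $D_g\subseteq\overline{T'}$ be the closed neighbourhood of
$C'_g$ of radius $r_g$, where $2r_g=d(y,gy)-\|g\|_{T'}\ge0$. These subtrees intersect
pairwise. For two balls this is the triangle inequality. For $D_g$ and $D_h$ it follows
from \eqref{delta} and $\|gh\|_{T'}\le d(y,gy)+d(y,hy)$. For $B_x$ and $D_g$ it follows
from
\[
2d(\phi(x),C'_g)\le d(x,gx)-\|g\|_{T'}\le2d(x,y)+2r_g.
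\]
By Helly's property all finite intersections are nonempty, and by Lemma \ref{ends} one of
them is bounded. As the finite intersections decrease, the projections of a base point to
them move monotonically along a bounded geodesic. They therefore converge to a point $y'$
that lies in every $B_x$ and every $D_g$. By \eqref{disp} we have $d(y',gy')\le d(y,gy)$
for all $g$, so $\phi(gy)=gy'$ is a well-defined $1$-Lipschitz extension.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BF94} M.~Bestvina and M.~Feighn, \emph{Outer limits}, preprint (1994).

\bibitem{CFKM12} M.~Carette, S.~Francaviglia, I.~Kapovich and A.~Martino, \emph{Spectral
rigidity of automorphic orbits in free groups}, Algebr. Geom. Topol. \textbf{12} (2012).

\bibitem{Chi01} I.~Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, 2001.

\bibitem{CL95} M.~Cohen and M.~Lustig, \emph{Very small group actions on
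$\mathbb R$-trees and Dehn twist automorphisms}, Topology \textbf{34} (1995).

\bibitem{CHL08} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{$\mathbb R$-trees and
laminations for free groups II: the dual lamination of an $\mathbb R$-tree}, J. Lond.
Math. Soc. \textbf{78} (2008), arXiv:math/0702281.

\bibitem{CM87} M.~Culler and J.~Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc.
London Math. Soc. \textbf{55} (1987).

\bibitem{CV86} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free
groups}, Invent. Math. \textbf{84} (1986).

\bibitem{FM11} S.~Francaviglia and A.~Martino, \emph{Metric properties of outer space},
Publ. Mat. \textbf{55} (2011).

\bibitem{GJLL98} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for
counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998).

\bibitem{GK17} F.~Gu\'eritaud and F.~Kassel, \emph{Maximally stretched laminations on
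geometrically finite hyperbolic manifolds}, Geom. Topol. \textbf{21} (2017).

\bibitem{Hor16} C.~Horbez, \emph{Spectral rigidity for primitive elements of $F_N$},
J. Group Theory \textbf{19} (2016), arXiv:1405.4624.

\bibitem{Hor16b} C.~Horbez, \emph{The horoboundary of outer space, and growth under random
automorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), arXiv:1407.3608.

\bibitem{Hor17} C.~Horbez, \emph{The boundary of the outer space of a free product},
Israel J. Math. \textbf{221} (2017), arXiv:1408.0543.

\bibitem{Lev94} G.~Levitt, \emph{Graphs of actions on $\mathbb R$-trees}, Comment. Math.
Helv. \textbf{69} (1994).

\bibitem{LL03} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have
north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem{Sta83} J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71}
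(1983).

\bibitem{Sta99} J.~Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric group
theory down under, de Gruyter, 1999.

\bibitem{Whi36} J.~H.~C.~Whitehead, \emph{On certain sets of elements in a free group},
Proc. London Math. Soc. \textbf{41} (1936).

\end{thebibliography}
\end{document}
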